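\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Graded approach to the modular isomorphism problem]{Graded approach to\\ the modular isomorphism problem:\\ groups of odd order dividing $p^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two group bases of a modular group algebra through the gradings they share.
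As an application, for an odd prime $p$, every group of order dividing $p^7$ is determined by its group algebra over any commutative unital ring in which $p$ is not invertible.
In particular, the theorem of Margolis and Sakurai on groups of order dividing $2^6$ extends to every prime.
\end{abstract}

\maketitle

\section{Introduction}

The Modular Isomorphism Problem (MIP) is the question whether a finite $p$-group can be recovered from its group algebra over a field of characteristic $p$.
The answer is negative for certain groups of order $2^9$ \cite{GLMdR}, while no counterexample of odd order is known.
By computing with polynomial ideals, Margolis and Sakurai recently proved that groups of order dividing $2^6$ are determined by their group algebras over every commutative ring in which $2$ is not invertible \cite{MS64}.
We extend their theorem to all primes, and for odd primes we go one power further.

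To describe the method, let $G$ and $H$ be two group bases of one algebra.
A normal subgroup $N$ of $G$ defines a grading of the algebra by $G/N$.
We look for such a grading which also comes from a normal subgroup of $H$, with $N$ as small as possible.
A refinement of the grading is the eigenspace decomposition of an operator which is nearly a derivation.
If enough derivations integrate to automorphisms, we can conjugate this operator so that it becomes diagonal on $H$.
For groups of order at most $p^7$, this essentially reduces us to the case where $N$ has class at most two.
There a logarithmic derivative shows that $G$ and $H$ become isomorphic when the scalars of their normal subgroups are extended to a ring of Witt vectors.
Lang's theorem then descends this isomorphism to the finite groups.

\begin{main}\label{main}
Let $p$ be a prime, $R$ a commutative unital ring in which $p$ is not invertible, and $G$ and $H$ groups.
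Suppose that the order of $G$ divides $p^6$, or that $p$ is odd and the order of $G$ divides $p^7$.
If $RG\cong RH$ as unital $R$-algebras, then $G\cong H$.
\end{main}

The case $p=2$ is the main theorem of \cite{MS64}, and we do not improve the bound at that prime.
Our contribution is the case of odd $p$, whose proof uses neither a computer nor the lists of groups of small order.
For a general odd prime, the best previous bound was $p^5$, and this only over the prime field \cite{SS}.
Over arbitrary fields, the known results collected in \cite{MSall} do not cover the order $p^4$.
Further partial results are recalled in Section~\ref{sec:p7}.

Section~\ref{sec:refine} explains how to refine gradings, and Section~\ref{sec:two} treats kernels of class at most two.
Section~\ref{sec:p4} illustrates both on groups of order $p^4$.
Theorem~\ref{main} is proved in Section~\ref{sec:p7}, except for one configuration at $p=3$, which is handled in Appendix~\ref{sec:three}.

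\section{Refining common gradings}\label{sec:refine}

Unless stated otherwise, $p$ is odd and $k$ is an algebraic closure of $\FF_p$.
For a finite $p$-group $K$ we write $\Delta(K)$ for the augmentation ideal of $kK$, and $\Omega_j(K)$ for the subgroup generated by the elements of order dividing $p^j$.

Let $G$ and $H$ be finite $p$-groups which are group bases of the same algebra $A=kG=kH$.
As $A$ is local, they define the same augmentation $\varepsilon$.
A \emph{common grading} with \emph{kernels} $N\trianglelefteq G$ and $L\trianglelefteq H$ is a decomposition $A=\bigoplus_{q\in Q}A_q$ whose summands are both the spans of the cosets of $N$ and the spans of the cosets of $L$.
Thus $Q=G/N=H/L$.
We fix a common grading and put
\[
B=A_1=kN=kL,\qquad J=\Delta(N)=\Delta(L).
\]
The group $G$ acts on $B$ by $\gamma\cdot b=\gamma b\gamma^{-1}$, and so does $H$.
Units of $B$ act trivially on $J/J^2\cong k\otimes N/\Phi(N)$, so both groups induce the same action of $Q$ on this space.
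Let $\omega\colon B\to k\otimes N/\Phi(N)$ be the linear map with $\omega(n)=1\otimes n\Phi(N)$ for $n\in N$.
Homomorphisms $N\to\FF_p$ are also regarded as linear forms on $k\otimes N/\Phi(N)$.

Let $U$ be the reduced algebraic group of those automorphisms of $A$ which preserve each $A_q$ and act trivially on the coinvariants $(J/J^2)_Q$.
On $J/J^2$ they commute with the $p$-group $Q$, so they are unipotent there.
They act trivially on each $A_q/JA_q$, and hence $U$ is unipotent.

The derivations of $A$ preserving each $A_q$ are the maps
\[
D_c\colon\gamma\mapsto c(\gamma)\gamma\qquad(\gamma\in G),
\]
where $c\in Z^1(G,B)$, that is, $c(\gamma\gamma')=c(\gamma)+\gamma\cdot c(\gamma')$.
We call a conjugacy class $X\subseteq N$ of $G$ \emph{integrable} if $D_c\in\Lie(U)$ for all $c\in Z^1(G,kX)$.
Coboundaries give tangent vectors to the conjugations by $1+J$, which lie in $U$.
So it suffices to test one representative of each class in $H^1(G,\FF_pX)$.

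\begin{prop}\label{prop:refine}
Let $\chi\colon N\to\FF_p$ be a nonzero $G$-invariant homomorphism.
Suppose that $x^G$ is integrable for every $x\in N\setminus\ker\chi$.
Then $\chi\omega(L)\subseteq\FF_p$, and for some $\alpha\in U$ the bases $G$ and $\alpha(H)$ have a common grading whose kernel in $G$ is $\ker\chi$.
\end{prop}

The proof is a conjugacy argument for tori in a restricted Lie algebra, in the tradition of \cite{Winter}.
For the relation between tori of derivations and gradings, see also \cite{BR}.

Let $\fg$ consist of the linear maps $D\colon A\to A$ which preserve each $A_q$ and satisfy $D(1)=0$ and
\[
D(ab)=D(a)b+aD(b)+\kappa(q,r)ab\qquad(a\in A_q,\ b\in A_r)
\]
for some function $\kappa\colon Q\times Q\to k$.
Necessarily $\kappa(1,q)=\kappa(q,1)=0$.
The bracket of two such maps is a derivation, and $D^p$ satisfies the same rule with $\kappa^p$.
Thus $\fg$ is a restricted Lie algebra.

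Every $H$-invariant homomorphism $L\to k$ extends, by means of a transversal, to a function $\theta\colon H\to k$ with $\theta(lh)=\theta(l)+\theta(h)$ for $l\in L$ and $h\in H$.
For all such functions $\theta$, the maps $\partial_\theta\colon h\mapsto\theta(h)h$ form a commutative subalgebra $T_H$ of $\fg$.
We define $T_G$ in the same way.

\begin{lem}\label{lem:torus}
A diagonalizable element $D\in\fg$ which commutes with $T_H$ lies in $T_H$.
\end{lem}

\begin{proof}
The function $\theta(h)=\varepsilon D(h)$ satisfies $\theta(lh)=\theta(l)+\theta(h)=\theta(hl)$, so $\partial_\theta\in T_H$.
Subtracting $\partial_\theta$, we may assume $\varepsilon D=0$.
Then $\kappa=0$, so $D$ is a derivation with $D(A)\subseteq JA$.
It commutes with $H$ on $J/J^2$, because $D(h\cdot b)-h\cdot D(b)$ is the Lie bracket of $D(h)h^{-1}$ and $h\cdot b$.

Every $Q$-invariant linear form on $J/J^2$ is induced by $\varepsilon\partial$ for some $\partial\in T_H$, and $\varepsilon\partial D=\varepsilon D\partial=0$.
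So $D(J/J^2)$ lies in the radical of the $kQ$-module $J/J^2$.
It is also a direct summand, as $D$ is diagonalizable, and therefore it is zero.
It follows that $D(J^iA)\subseteq J^{i+1}A$ for all $i$.
Thus $D$ is nilpotent, and $D=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
Choose $\partial\in T_G$ with eigenvalues in $\FF_p$ such that $\partial(n)=\chi(n)n$ for $n\in N$.
Let $\fg_*=[\partial,\fg]$ be the sum of the eigenspaces of $\ad\partial$ with nonzero eigenvalue.
It consists of the derivations $D_c$ for which $c$ takes values in the span of $N\setminus\ker\chi$.
Hence $\fg_*\subseteq\Lie(U)$.
The restricted subalgebra $\fn$ generated by $\fg_*$ is normalized by $\fg_*$ and by the centralizer of $\partial$, so it is an ideal of $\fg$.
Its elements are nilpotent, since $\fn\subseteq\Lie(U)$.

Consider the variety $\cX=\{y\in\fg\mid y^p=y\}$.
A tangent vector $v$ at $\partial$ satisfies $(\ad\partial)^{p-1}v=v$, so it lies in $\fg_*$.
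On the other hand, the tangent space to the $U$-orbit of $\partial$ contains $[\fg_*,\partial]=\fg_*$.
Hence this orbit is open in $\cX$.
It is also closed, as is every orbit of a unipotent group on an affine variety \cite[Theorem~2]{Ros}.

Fix $m$ with $p^m\geq\dim A$.
For $y\in\partial+\fn$ we have $y^p-y\in\fn$, so $y^{p^m}\in\cX$.
As $\partial+\fn$ is connected, all these elements $y^{p^m}$ lie in the orbit of $\partial$.
Now $\partial$ is central modulo $\fn$, so its component $y$ of weight zero for $T_H$ lies in $\partial+\fn$.
By Lemma~\ref{lem:torus}, $y^{p^m}=\partial_\theta\in T_H$ for some $\FF_p$-valued $\theta$.
Thus there is $\alpha\in U$ with
\[
\partial\alpha(h)=\theta(h)\alpha(h)\qquad(h\in H).
\]
The eigenspaces of $\partial$ in the spaces $A_q$ form the required common grading.
Finally, for $l\in L$ we have $\chi\omega(l)=\chi\omega(\alpha(l))=\varepsilon\partial\alpha(l)=\theta(l)\in\FF_p$.
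\end{proof}

Most of our automorphisms will be truncated exponentials.
Suppose that $D=D_c$ satisfies
\begin{equation}\label{eq:exp}
D(A)\subseteq\Delta([N,G])A\quad\text{and}\quad D^i(A)D^j(A)=0\ \text{ for }0<i,j<p,\ i+j\geq p.
\end{equation}
Then $\sum_{i<p}t^iD^i/i!$ is a graded algebra endomorphism for every $t\in k$.
It is trivial on $(J/J^2)_Q$, hence surjective.
So it lies in $U$, and $D\in\Lie(U)$.

\begin{lem}\label{lem:g}
Let $\Omega\leq Z(N)$ be an elementary abelian normal subgroup of $G$.
Let $g\in C_G(\Omega)$ have order $p$ and satisfy $[g,G]\leq\Omega$, and let $x\in N\setminus C_N(g)$.
If the normal closure of $[g,x]$ in $G$ has rank $r\leq p-2$, then $x^G$ is integrable.
\end{lem}

\begin{proof}
The map $y\mapsto z_y=[g,y]$ is a $G$-equivariant homomorphism $N\to\Omega$, and $g\cdot y=yz_y$.
So $\langle g\rangle$ acts freely on $X=x^G$, and every class in $H^1(G,\FF_pX)$ contains a cocycle with $c(g)=0$.
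An element $\zeta\in\Omega$ acts trivially on $B$ and commutes with $N$ and $g$.
Hence $c(\zeta)$ is fixed by the normal subgroup $N\langle g\rangle$.
Applying $c$ to $g\gamma=\gamma g[g,\gamma]$ gives
\begin{equation}\label{eq:slope}
(g-1)\cdot c(\gamma)=\gamma\cdot c([g,\gamma])\qquad(\gamma\in G).
\end{equation}
In particular $(g-1)^2\cdot c(\gamma)=0$.

Let $Z$ be the normal closure of $[g,x]$, and put $I=\Delta(Z)A$.
On the span of $y\langle z_y\rangle$, the operator $g-1$ is multiplication by $z_y-1$.
Therefore $c(\gamma)\in I^{p-2}$ for $\gamma\in G$, and $c(\zeta)\in I^{p-1}$ for $\zeta\in Z$.
It follows that $D_c(I^m)\subseteq I^{m+p-2}$ for all $m\geq0$.
Since $p(p-2)>r(p-1)$, we have $I^{p(p-2)}=0$, and \eqref{eq:exp} holds.
\end{proof}

\begin{lem}\label{lem:breadth}
Suppose that $N$ has class two and $N'$ is elementary abelian.
Let $x\in N$ with $|[x,N]|=p^2$.
Then $x^G$ is integrable in each of the following cases:
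\begin{enumerate}
\item $x^G=x^N$;
\item $|N'|=p^2$ and $C_G(x)$ centralizes $N'$.
\end{enumerate}
In particular, this holds if $G=N$, or if $|N'|=p^2$ and $|Q|=p$.
\end{lem}

\begin{proof}
Put $C=C_G(x)$ and $K=NC$, and choose $g_1,g_2$ generating $N$ modulo $C_N(x)$.
Every element of $K$ is uniquely of the form $g_1^ig_2^jw$ with $0\leq i,j<p$ and $w\in C$.
This identifies $\FF_p[x^N]$ with the space of functions of $(i,j)\in\FF_p^2$.
The subspaces $\cP_d$ of polynomial functions of degree at most $d$ form the socle series for $N$.
They are $K$-invariant, and $\cP_d\subseteq x\Delta([x,N])^{2p-2-d}$.

By Shapiro's lemma, $H^1(K,\FF_p[x^N])=\Hom(C,\FF_p)$.
Given $\psi$ in the latter group, put $f(g_1^ig_2^jw)=\psi(w)$.
The class corresponding to $\psi$ is represented by
\[
c(\gamma)\colon yC\mapsto f(y)-f(\gamma^{-1}y).
\]
For $\gamma^{-1}\in\{g_1,g_2\}$ this is the sum of a function of $i$ and a function of $j$.
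Next let $\gamma\in C$ centralize $N/C_N(x)\cong[x,N]$.
Then $\gamma^{-1}g_1^ig_2^j=(g_1u_1)^i(g_2u_2)^j\gamma^{-1}$ with $u_1,u_2\in C_N(x)$.
Collecting in the class-two group $N$ shows that $c(\gamma)\in\cP_2$.
Hence $c(N)\subseteq\cP_{p-1}$, and in case (2) even $c(K)\subseteq\cP_{p-1}$.

(1) Here $K=G$.
Modulo $\cP_{p-1}$ the cocycle vanishes on $N$, so its values are fixed by $N$.
Thus $c(G)\subseteq\cP_p$, and every $c(\gamma)$ has coefficient sum zero because $p<2p-2$.
Lift the coefficients of $c(\gamma)$ to integers $n_y$ with sum zero, and put
\[
\alpha_t(\gamma)=\Big(\prod_{y\in x^G}(1+ty)^{n_y}\Big)\gamma\qquad(t\in k,\ t\neq-1).
\]
The elements of $x^G$ commute and have the same $p$-th power.
So the product does not depend on the lifts, and it is a multiplicative cocycle.
Hence $\alpha_t$ is a graded endomorphism which is the identity modulo $\Delta(N')A$.
It lies in $U$, and its derivative at $t=0$ is $D_c$.

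(2) Put $I=\Delta(N')A$.
Inducing from $K$ to $G$, we see that every class in $H^1(G,\FF_p[x^G])$ contains a cocycle $c$ with values in $I^{p-1}$.
For $\zeta\in N'$ the element $c(\zeta)$ is fixed by $N$, so it lies in $I^{2p-2}$.
Thus $D_c(I^m)\subseteq I^{m+p-1}$ for all $m\geq0$.
As $I^{2p-1}=0$, condition \eqref{eq:exp} holds.

For the last assertion, note that $|Q|=p$ forces $K=G$ or $C\leq N$.
\end{proof}

The following observation supplies elements to which Lemma~\ref{lem:breadth} applies.

\begin{lem}\label{lem:plane}
Suppose that $N$ has class two, $N'$ is elementary abelian and $|N:Z(N)|=p^3$.
Then either $|N'|=p^3$ and $|[x,N]|=p^2$ for all noncentral $x$, or $|N'|=p^2$ and the elements $x$ with $|[x,N]|\leq p$ form a characteristic subgroup of index $p$.
\end{lem}

\begin{proof}
Put $V=N/Z(N)$.
An alternating form on $V$ is degenerate, so $|N'|>p$.
Thus the kernel of the commutator map $\bigwedge^2V\to N'$ is zero or is spanned by some $u\wedge v\neq0$.
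In the second case, $x\wedge V$ contains $u\wedge v$ for $x\neq0$ exactly when $x\in\langle u,v\rangle$.
\end{proof}

\section{Kernels of class at most two}\label{sec:two}

We keep the common grading.
In this section $N$ and $L$ have class at most two and elementary abelian derived subgroups.
By the Baer correspondence \cite{Baer}, the set $N$ carries a Lie ring structure with the group commutator as bracket and
\begin{equation}\label{eq:baer}
xy=x+y+\tfrac12[x,y].
\end{equation}
We write $M$ for its additive group and put $V=N/Z(N)$.
Note that $pM$ is central.
For $e\geq2$ we call $N$ \emph{$e$-admissible} if
\[
p^eM=0,\qquad\Omega_{e-2}(M)\leq Z(N),\qquad N'\cap pM\leq p^{e-1}M.
\]
One group which is not admissible will need separate treatment, namely
\[
P=\langle a,b\mid a^{p^2}=b^{p^3}=1,\ [a,b]=a^p\rangle.
\]

\begin{prop}\label{prop:two}
We have $G\cong H$ in each of the following cases.
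\begin{enumerate}
\item $N$ is abelian.
\item $N$ and $L$ have exponent dividing $p^2$, and $\chi\omega(L)\subseteq\FF_p$ for all $\chi\in\Hom(N,\FF_p)$.
\item $|G|\leq p^7$, $|N|\leq p^6$, $|V|=p^2$, $\Omega_1(N)\leq Z(N)$, and $N$ is $e$-admissible for some $e$.
\item $|Q|=p$ and $N\cong P\times C_p$.
\end{enumerate}
\end{prop}

By a theorem of Drensky \cite{Dre}, a finite $p$-group whose center has index at most $p^2$ is determined by its group algebra over any field of characteristic $p$.
So $L\cong N$ in cases (1), (3) and (4), and the standing assumption on $L$ is automatic there.

We first construct an isomorphism over the Witt vectors and then descend it.

\subsection{Extension of scalars}
Let $W=W(k)$ be the ring of Witt vectors and $\sigma$ its Frobenius automorphism.
Formula \eqref{eq:baer} turns the Lie algebra $M_W=W\otimes M$ into a group $N_W$, which contains $N$ and on which $G$ acts.
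Put
\[
G_W=(N_W\rtimes G)/\{(n^{-1},n)\mid n\in N\}.
\]
This is an extension of $Q$ by $N_W$.
The map $\sigma$ acts on it, with group of fixed points $G$.
We define $L_W$ and $H_W$ likewise.
A \emph{morphism} $H_W\to G_W$ is a homomorphism which induces the identity on $Q$ and is $W$-linear on $L_W$.
A homomorphism $H\to G_W$ over $Q$ restricts to a Lie ring homomorphism on $L$, so it extends uniquely to a morphism.

Write $t^m$ for the basis element of the commutative ring $W[M]$ or $k[M]$ belonging to $m\in M$.
Let $\Psi$ be the endomorphism $wt^m\mapsto\sigma(w)t^{pm}$ of $W[M]$.
Let $d\colon W[M]\to W[M]\otimes M$ be the $W$-linear derivation with $dt^m=t^m\otimes m$.
For $u\in k[M]$ of augmentation $1$, choose a lift $\tilde u\in W[M]$ and write
\[
\tilde u^{-1}d\tilde u=\sum_mt^m\otimes\ell_u(m),\qquad
\frac1p\log\frac{\tilde u^p}{\Psi(\tilde u)}=\sum_m\Gamma_u(m)t^m,
\]
with $\ell_u(m)\in M_W$ and $\Gamma_u(m)\in W$.
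The second expression is the integral logarithm of Oliver and Taylor, see \cite[Chapter~6]{Oliver}.
Both expressions turn products of lifts into sums.
Any other lift has the form $\tilde u\exp(py)$ with $y\in W[M]$, which changes the two expressions by
\begin{equation}\label{eq:lift}
p\,dy\qquad\text{and}\qquad py-\Psi(y),
\end{equation}
respectively.
For $X\subseteq M$ we put $\ell_u(X)=\sum_{m\in X}\ell_u(m)$, and similarly for other functions on $M$.

The next lemma holds for every finite abelian $p$-group $M$.
It is a version of the invariance of logarithmic forms under the Cartier operator.

\begin{lem}\label{lem:cartier}
For all $m\in M$ we have $\ell_u(m)=\sum_{pn=m}\sigma\ell_u(n)+\Gamma_u(m)m$.
\end{lem}

\begin{proof}
Choose a surjection $\ZZ_p^r\to M$ and lift $\tilde u$ to a unit $v$ of the torsion-free ring $W[[\ZZ_p^r]]$.
The derivations $\partial_j\colon t^\lambda\mapsto\lambda_jt^\lambda$ of this ring satisfy $\partial_j\Psi=p\Psi\partial_j$.
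Hence
\[
\partial_j\Big(\frac1p\log\frac{v^p}{\Psi(v)}\Big)=v^{-1}\partial_jv-\Psi(v^{-1}\partial_jv).
\]
Mapping these identities to $W[M]\otimes M$ gives the assertion.
\end{proof}

We identify $B=kN$ with $k[M]$ as a vector space and write $\circ$ for the commutative product of $k[M]$.
Let $\cV=1+J$, with the product of $B$.
Then $H\leq\cV G$ and $\cV\cap G=N$.
For $u,v\in\cV$ put
\[
\eta_{u,v}(m)=\sum_{i+j=m}[\ell_u(i),\ell_v(j)]\in k\otimes N'.
\]

\begin{lem}\label{lem:rho}
Let $S$ be a characteristic subgroup of $N$ with $N'\leq S\leq\Omega_1(N)$.
Then $\rho(u)=\ell_u(S)$ defines a $G$-equivariant map $\cV\to M_W$ which is the identity on $N$.
Moreover,
\begin{align}
\rho(uv)&=\rho(u)+\rho(v)+\tfrac12\eta_{u,v}(S),\label{eq:rho}\\
\eta_{u,v}(m)&=\sum_{pn=m}\sigma\eta_{u,v}(n)\qquad(m\in Z(N)).\label{eq:eta}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:lift}, $\ell_u(m)$ does not depend on the lift when $pm=0$.
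So $\rho$ is well defined, and it is clearly equivariant and the identity on $N$.
Write $u=\sum u_xt^x$ and $v=\sum v_yt^y$.
Then $uv=u\circ v\circ w$, where, computing in $k[M]$,
\begin{equation}\label{eq:w}
w=1+\sum_{x,y}f_{x,y}\,(t^{[x,y]/2}-1),\qquad f_{x,y}=\frac{u_xv_yt^{x+y}}{u\circ v}.
\end{equation}
Lift $w$ by lifting the $f_{x,y}$.
The element $\rho(w)$ is the constant term of the image of $\tilde w^{-1}d\tilde w$ in $W[M/S]\otimes M$.
Since $t^{[x,y]/2}$ maps to $1$ in $W[M/S]$, we obtain $\rho(w)=\frac12\sum f_{x,y}(S)[x,y]=\frac12\eta_{u,v}(S)$.
This proves \eqref{eq:rho}.

For \eqref{eq:eta}, substitute Lemma~\ref{lem:cartier} in the definition of $\eta_{u,v}(m)$.
The terms not involving $\Gamma$ give the right-hand side.
The other terms are multiples of $[i,j]$, of $[\sigma\ell_u(n),j]$ with $pn=i$, or of $[i,\sigma\ell_v(n)]$ with $pn=j$.
They vanish because $i+j=m$ and $pM$ are central.
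\end{proof}

Suppose that $\rho$ is a homomorphism to $N_W$ on a $G$-invariant subgroup $\cV_0$ with $N\leq\cV_0\leq\cV$ and $H\leq\cV_0G$.
Then $v\gamma\mapsto\rho(v)\gamma$ restricts to a homomorphism $H\to G_W$ over $Q$, and so it defines a morphism $H_W\to G_W$.

\begin{lem}\label{lem:admissible}
If $N$ is $e$-admissible, there is a morphism $\alpha\colon H_W\to G_W$ such that $\alpha(L_W)+\Omega_{e-2}(M_W)=M_W$ and $\alpha(l)=\sigma^{e-1}\omega(l)$ in $k\otimes V$ for all $l\in L$.
\end{lem}

\begin{proof}
Take $S=p^{e-1}M+N'$ and put $S_j=\{m\mid p^jm\in S\}$.
Then $S_j=p^{e-1-j}M+\Omega_j(M)$ for $1\leq j\leq e-1$.
Thus $S_{e-1}=M$, while $S_0,\dots,S_{e-2}$ lie in the central subgroup $Y=pM+N'+\Omega_{e-2}(M)$.
Iterating Lemma~\ref{lem:cartier} and \eqref{eq:eta} gives
\[
\rho(u)\equiv\sigma^{e-1}\ell_u(M)\equiv\sigma^{e-1}\omega(u)\pmod{W\otimes Y}
\]
and
\[
\eta_{u,v}(S)=\sigma^{e-1}[\ell_u(M),\ell_v(M)]=[\rho(u),\rho(v)].
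\]
So $\rho$ is a homomorphism on $\cV$ and yields a morphism $\alpha$.
As $\omega(L)$ spans $k\otimes N/\Phi(N)$, the subalgebra $\alpha(L_W)$ maps onto $W\otimes M/Y$.
Hence it contains $W\otimes N'$, and Nakayama's lemma completes the proof.
\end{proof}

\begin{lem}\label{lem:exceptional}
If $|Q|=p$ and $N\cong P\times C_p$, there is a morphism $\alpha\colon H_W\to G_W$ such that $\alpha(L_W)+\Omega_1(M_W)=M_W$.
\end{lem}

\begin{proof}
The group $M$ has a basis $a,b,c$ of orders $p^2,p^3,p$, with $c$ central and $[a,b]=pa=z$.
Let $a',b',c'$ be corresponding generators of $L\cong N$.
Take $S=\langle z,p^2b\rangle$.
Its preimage under multiplication by $p$ is the abelian subgroup $C=\langle a,pb,c\rangle$.
Hence
\[
\rho(u)\equiv\sigma\ell_u(C)\pmod{W\otimes S},\qquad
\eta_{u,v}(S)=\sigma\sum_{i=0}^{p-1}[\ell_u(ib+C),\ell_v(-ib+C)].
\]
Let $\chi\colon M\to\FF_p$ have kernel $C$ and satisfy $\chi(b)=1$.
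Let $\partial$ be the derivation $t^m\mapsto\chi(m)t^m$.
For $0<i<p$ put $\beta_i(u)=\chi\ell_u(ib+C)$.
This is the coefficient of $t^{ib}$ in the image of $u^{-1}\partial u$ in $k[M/C]$.
So $\beta_i$ is a $G$-invariant homomorphism $\cV\to k$ which vanishes on $N$, and it extends to a homomorphism on $\cV G$ vanishing on $G$.

Let $\cV_0\leq\cV$ be the common kernel of the $\beta_i$.
As $C$ is abelian, the formulas above show that $\rho$ is a homomorphism on $\cV_0$.
It remains to prove that $\rho(L)$ spans $k\otimes V$ and that the $\beta_i$ vanish on $H$.

\emph{Step 1: the subgroup $L$.}
Put $\pi=t^z-1$, and regard $\eta_{u,v}$ as an element of $k[M]$ by identifying $k\otimes N'$ with $k$ via $z$.
By \eqref{eq:w}, $uv\equiv u\circ v\circ(1+\frac12\eta_{u,v}\pi)$ modulo $\pi^2$.
So the powers of a unit in the two products agree modulo $\pi^2$, and
\[
a'^{\,p}=[a',b']\equiv1+\eta\pi\pmod{\pi^2},
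\]
where $\eta$ is the image of $\eta_{a',b'}$ in $k[M/N']$.
Here $\eta\neq0$, since $[a',b']-1$ generates the commutator ideal $\pi B$.

Write the image of $a'$ in $k[M/\Omega_1(M)]$ as $F_0+F_1(t^a-1)$ modulo $(t^a-1)^2$, with $F_0$ and $F_1$ polynomials in $t^b$.
The $p$-th power map embeds $k[M/\Omega_1(M)]$ in $k[M]$ and sends $t^a-1$ to $\pi$.
Comparison gives $F_0=1$ and $\eta=F_1^p$.
In particular $\eta$ is supported on $Z(N)/N'$, and \eqref{eq:eta} now says $\eta=\eta^p$.
So $\eta$, and with it $F_1$, is a nonzero scalar.

By its definition, $\eta$ maps to $F_1b'^{-1}\partial b'$ in $k[M/C]$.
Thus $b'^{-1}\partial b'$ is a nonzero scalar there.
This gives $\beta_i(b')=0$ and $\chi\rho(b')\neq0$.
As $\rho(a')=F_1^p\,a$ in $k\otimes V$, the set $\rho(L)$ spans $k\otimes V$.
The $p^2$-th powers of $a'$ and $c'$ are trivial, and the kernel of the $p^2$-th power map on $k[M/N']$ is generated by $\Delta(C/N')$.
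So $a'$ and $c'$ map to $1$ in $k[M/C]$.
Hence $\beta_i(L)=0$.

\emph{Step 2: lifting $\beta_i$.}
Compute $\Gamma_u$ for the image of $u$ in $k[M/N']$.
Put $X_j=\{m\in M/N'\mid p^jm=ip^2b\}$ and
\[
\tilde\beta(u)=p^2\,\Gamma_u(X_0)+p\,\sigma\Gamma_u(X_1)+\sigma^2\Gamma_u(X_2)\in W/p^3W.
\]
By \eqref{eq:lift}, a change of lift alters $\Gamma_u(X_j)$ by $p\,y(X_j)-\sigma y(X_{j+1})$.
As $X_3$ is empty, $\tilde\beta$ is well defined.
It is a homomorphism which vanishes on $N$, and it is $G$-invariant because $G$ fixes $p^2b$.
So it extends to a homomorphism on $\cV G$ vanishing on $G$.
We have $X_2=(ib+C)/N'$, and Lemma~\ref{lem:cartier} gives $\beta_i\equiv i\sigma^{-2}\tilde\beta$ modulo $p$.

\emph{Step 3: the group $H$.}
Suppose that $\beta_i(h)\neq0$ for some $h\in H$, so that $\tilde\beta(h)$ is a unit.
By Step~1, $\tilde\beta$ is divisible by $p$ on $L$, hence by $p^2$ on $Z(L)=L^p\Omega_1(L)$.
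Therefore $h^p\in L$ does not lie in $[L,h]Z(L)$.
But $h$ fixes $h^p$, and a nontrivial transvection of a plane fixes only its commutator line.
So $h$ acts trivially on $L/Z(L)$.

Write the action of $h$ on the Lie ring $L$ as $1+\delta$.
Then $\delta L\subseteq Z(L)$ and $\delta^2L\subseteq L'+p^2L$, so that $\delta^3=p\delta^2=0$.
Thus $h^p$ acts as $1+p\delta$, and $[h^p,L]\subseteq pZ(L)\cap L'=p^2L\cap L'=0$.
This contradicts $h^p\notin Z(L)$.
\end{proof}

The morphisms just constructed need not be bijective.
Fitting's lemma repairs this.

\begin{lem}\label{lem:fitting}
Let $j\geq0$, with $\Omega_j(N)\leq Z(N)$ and $\Omega_j(L)\leq Z(L)$.
Let $\alpha\colon H_W\to G_W$ and $\beta\colon G_W\to H_W$ be morphisms which induce surjections between $L_W/\Omega_j(L_W)$ and $N_W/\Omega_j(N_W)$.
Then there is a bijective morphism $f\colon H_W\to G_W$ which agrees with $\alpha$ on $L_W$ modulo $\Omega_j(N_W)$.
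\end{lem}

\begin{proof}
The two surjections are bijective, as the modules have finite length.
This settles $j=0$, and we proceed by induction on $j$.
The kernels and images of high powers of $\beta\alpha$ and $\alpha\beta$ give decompositions
\[
H_W=L_1\rtimes H_0,\qquad G_W=N_1\rtimes G_0,
\]
and $\alpha$ maps $H_0$ isomorphically onto $G_0$.
The kernels $L_1$ and $N_1$ are killed by $p^j$.
So they are central in $L_W$ and $N_W$, and they are $W[Q]$-modules.
It suffices to show that these modules are isomorphic, for such an isomorphism combines with $\alpha|_{H_0}$ to give $f$.

The ideal of $A$ generated by the Lie commutators of $B$ and the $p^j$-th powers of the elements of $J$ is $\Delta(N'N^{p^j})A=\Delta(L'L^{p^j})A$.
The quotient by it has a common grading with the abelian kernels $\bar N=N/N'N^{p^j}$ and $\bar L=L/L'L^{p^j}$.
These are $e$-admissible for $e=\max(j,2)$, and $e-2<j$.
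Lemma~\ref{lem:admissible} and induction give $W\otimes\bar L\cong W\otimes\bar N$ as $W[Q]$-modules.
The two sides have direct summands $L_1$ and $N_1$, whose complements come from $H_0$ and $G_0$ and are isomorphic via $\alpha$.
The Krull--Schmidt theorem gives $L_1\cong N_1$.
\end{proof}

\subsection{Descent}
Let $\cA$ be the group of bijective morphisms $G_W\to G_W$.
A morphism is given on $G$ by $\gamma\mapsto c(\gamma)\gamma$, where $c\colon G\to M_W$ is any function with
\begin{equation}\label{eq:MC}
c(\gamma\gamma')-c(\gamma)-\gamma\cdot c(\gamma')-\tfrac12[c(\gamma),\gamma\cdot c(\gamma')]=0.
\end{equation}
In Witt coordinates, $\cA$ is therefore a linear algebraic group defined over $\FF_p$, with Frobenius map $\phi\mapsto\phi^\sigma=\sigma\phi\sigma^{-1}$.
All its elements have finite order.
Let $\cA^\circ$ be its identity component, and put $V_k=k\otimes V$.

\begin{lem}\label{lem:connected}
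Let $\phi\in\cA$, and assume that $\phi$ is trivial on $V_k$ or that $\dim V_k=2$.
\begin{enumerate}
\item If the order of $\phi$ is a power of $p$, then $\phi\in\cA^\circ$.
\item If the order of $\phi$ is prime to $p$, then $\phi\in\cA^\circ$, except possibly when $\dim V_k=2$ and $\phi$ acts on $V_k$ as $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $c_1$ and $c_2$ be the functions belonging to $\phi$ and $\phi^2$.
Put $b=c_2-2c_1$ and $c_t=tc_1+\binom t2b$ for $t\in W$.
In $V_k$ we have $b=\nu c_1$, where $\nu=\phi-1$.
We claim that
\[
[b(\gamma),\gamma\cdot b(\gamma')]=0,\qquad[c_1(\gamma),\gamma\cdot b(\gamma')]+[b(\gamma),\gamma\cdot c_1(\gamma')]=0.
\]
This is clear if $\nu=0$ on $V_k$.
Otherwise $\nu V_k$ is a line, and $G$, which commutes with $\nu$, acts trivially on $\nu V_k$ and on $V_k/\nu V_k$.
The claim then follows from $[x,\nu y]+[\nu x,y]=\operatorname{tr}(\nu)[x,y]=0$.

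Consequently the left-hand side of \eqref{eq:MC} for $c_t$ is a polynomial of degree at most two in $t$.
It vanishes at $0$, $1$ and $2$, hence identically.
The invertible members of the family $c_t$ form an irreducible subset of $\cA$ containing $1$ and $\phi$.

(2) Decompose $M_W=\bigoplus M_\lambda$ into eigenspaces of $\phi$, identifying $k^\times$ with its Teichm\"uller lift.
Let $C$ be the group of fixed points of $\phi$ in $G_W$.
By coprime action on a finite subgroup covering $Q$, we have $G_W=N_WC$.
The group $C$ preserves each $M_\lambda$, and $C\cap N_W=M_1$.
Hence a Lie automorphism of $M_W$ which commutes with $C$ and fixes $M_1$ pointwise extends to an element of $\cA$ fixing $C$ pointwise.

Consider the maps which act on each $M_\lambda$ by a scalar $t_\lambda\in k^\times$, with $t_1=1$.
If $\phi$ is trivial on $V_k$, all of them preserve the bracket.
If $\dim V_k=2$ and $\phi$ has eigenvalues $\lambda,\mu$ on $V_k$, the only condition is $t_\lambda t_\mu=t_{\lambda\mu}$.
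Unless $\lambda=\mu=-1$, this condition is vacuous or expresses one variable as a monomial in the others.
So we obtain a torus of $\cA$ containing $\phi$.
\end{proof}

To deal with the exception we need one more consequence of Lemma~\ref{lem:cartier}.

\begin{lem}\label{lem:rational}
Let $\bar M$ be an abelian quotient of $N$ by a normal subgroup of $G$, and let $\bar L$ be the image of $L$ in $k[\bar M]$.
Assume that $(q-1)^2$ annihilates $\bar L/\bar L^p$ for all $q\in Q$.
If a $Q$-invariant homomorphism $\chi\colon\bar M\to\FF_p$ vanishes on the fixed points $\bar M^Q$, then $\chi\omega(L)\subseteq\FF_p$.
\end{lem}

\begin{proof}
Apply $\chi$ to Lemma~\ref{lem:cartier} for $\bar M$ and sum over $m$.
An element with $\chi(m)\neq0$ is not in $p\bar M$, so
\[
\chi\omega(u)-\chi\omega(u)^p=\sum_{\chi(m)\neq0}\Gamma_u(m)\chi(m)=\sum_{\chi(m)\neq0}\chi\ell_u(m)\qquad(u\in\bar L).
\]
The map $u\mapsto\chi\ell_u(m)$ lies in $\Hom(\bar L,k)$ and is fixed by the stabilizer $Q_m\neq Q$.
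The orbit of $m$ contributes the relative trace of this map from $Q_m$ to $Q$.
That trace factors through a step of index $p$, which is given by $1+q+\dots+q^{p-1}=(q-1)^{p-1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
In cases (1)--(3), the groups $N$ and $L$ are $e$-admissible for a common $e$.
Apply Lemma~\ref{lem:admissible}, or Lemma~\ref{lem:exceptional} in case (4), in both directions.
Lemma~\ref{lem:fitting} then gives a bijective morphism $f\colon H_W\to G_W$.
In cases (1)--(3) it satisfies
\begin{equation}\label{eq:f}
f(l)=\sigma^{e-1}\omega(l)\quad\text{in }V_k\qquad(l\in L).
\end{equation}
It suffices to show that $\tau=f^\sigma f^{-1}$ lies in $\cA^\circ$.
Indeed, Lang's theorem \cite{Lang} then gives $\phi\in\cA^\circ$ with $\tau=(\phi^\sigma)^{-1}\phi$.
The isomorphism $\phi f$ commutes with $\sigma$, so it maps $H$ onto $G$.

In cases (1) and (2), $\tau$ is trivial on $V_k$ by \eqref{eq:f}.
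In the other cases $\dim V_k=2$.
By Lemma~\ref{lem:connected}, we may assume that $\dim V_k=2$ and that the $p'$-part $s$ of $\tau$ acts on $V_k$ as $-1$.
We must show $s\in\cA^\circ$.
Let $M_\lambda$ and $C$ be the eigenspaces and the fixed group of $s$, and let $z$ generate $N'$.
Then $z\in M_1$, and $M_\lambda$ is central for $\lambda\neq-1$.

In case (4) we have $z=pa$, so the component of $a$ in $M_{-1}$ is killed by $p$.
This makes $a$ central, which is absurd.
So we are in case (3).

Since $\Omega_1(M_W)$ is central, a submodule $Y$ of $M_W$ which maps onto $V_k$ has both $Y/pY$ and $pY$ of length at least two.
Applied to $M_{-1}$, and together with $z\in M_1$, this gives $|\Phi(N)|\geq p^3$.
Hence $|L:\Phi(L)|=|N:\Phi(N)|\leq p^3$.

No nonzero $\chi\colon V\to\FF_p$ satisfies $\chi\omega(L)\subseteq\FF_p$, because \eqref{eq:f} would give $\chi\tau=\chi$.
We now use Lemma~\ref{lem:rational} twice.
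First take $\bar M=V$.
The radical of $Z(B)$ lies in $\Delta(Z(N))B$, so $\bar L$ is a quotient of the group $L/Z(L)$ of order $p^2$.
The lemma gives $V=V^Q+[V,Q]$.
Hence $Q$ acts trivially on $V$, and so also on $L/Z(L)$.
It follows that $(q-1)^2$ annihilates $L/\Phi(L)$ for all $q\in Q$.
The lemma with $\bar M=N/N'$ now shows that $(N/N')^Q$ maps onto $V$.
Projecting to $M_{-1}$, we find that the module $Y$ of $C$-fixed points in $M_{-1}$ maps onto $V_k$.

The module $M_{-1}$ has length at most five.
We claim that
\[
M_{-1}=(Wa\oplus Wc)\oplus Wb
\]
for some $a,b,c$, where $pc=0$ and both $Wa\oplus Wc$ and $Wb$ are $C$-invariant.
We allow $c=0$.
If $Y=M_{-1}$, a decomposition into cyclic modules will do.
Otherwise $Y\cong(W/p^2W)^2$ and $M_{-1}$ has length five, so $|N|=p^6$ and $|Q|=p$.
By Nakayama's lemma $M_{-1}$ needs three generators, whence $M_{-1}=Y\oplus Wc$ with $pc=0$.
The group $C$ acts through $Q$.
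For a generator $q$ of $Q$, the element $(q-1)c$ lies in $\Omega_1(Y)=pY$.
A basis $a,b$ of $Y$ with $(q-1)c\in Wpa$ proves the claim.

Now let $t\in k^\times$ act on $Wa\oplus Wc$ and $t^{-1}$ on $Wb$.
Let arbitrary scalars act on the $M_\lambda$ with $\lambda\neq\pm1$, and fix $M_1$.
As in Lemma~\ref{lem:connected}(2), this defines a torus of $\cA$, and it contains $s$.
\end{proof}

\section{Illustration: groups of order $p^4$}\label{sec:p4}

Let $G$ have order $p^4$ and class three.
Passman's solution over $\FF_p$ for the order $p^4$ \cite{Pas} ends with an argument about quadratic nonresidues, which is not available over $\FF_{p^2}$; see \cite[Section~2.2]{MSall}.
In our approach a single refinement is enough.

The group $G'$ is elementary abelian of order $p^2$.
Choose $g\in G'\setminus Z(G)$, so that $C_G(g)$ is abelian of index $p$.
Given another group basis $H$ of $kG$, start from the trivial common grading, with $N=G$.
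By Lemma~\ref{lem:g} with $\Omega=Z(G)$, every class outside $C_G(g)$ is integrable.
By Proposition~\ref{prop:refine}, after moving $H$ by an automorphism we have a common grading with kernel $C_G(g)$.
Proposition~\ref{prop:two}(1) gives $G\cong H$.

\section{Groups of order $p^7$}\label{sec:p7}

Over $\FF_p$, the order $p^5$ was settled by Salim and Sandling \cite{SS}.
Building on Eick's algorithm \cite{Eick}, Margolis and Moede verified the MIP over $\FF_3$ for the orders $3^6$ and $3^7$, and reduced the order $5^6$ over $\FF_5$ to six cases \cite{MM}.
Many groups of order $p^6$ and $p^7$ are covered over $\FF_p$ by \cite{MSt} and by Tuzzolo's recent theorem on groups with short Jennings series \cite{Tuz}.
We treat all groups of these orders.

\begin{prop}\label{prop:p7}
Let $p$ be odd, and let $G$ and $H$ be groups with $kG\cong kH$.
If the order of $G$ divides $p^7$, then $G\cong H$.
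\end{prop}

We use the following known facts about a finite $p$-group $K$, with $p$ odd.
\begin{itemize}
\item[(F1)] If $K$ is metacyclic or $|K:Z(K)|\leq p^2$, then $kK$ determines $K$; see \cite[Theorem~3.6]{MSall} and \cite{Dre}.
\item[(F2)] If $K=K_0\times E$ with $E$ an elementary abelian direct factor of maximal order, then $kK$ determines $E$ and $kK_0$ \cite[Theorem~4.1]{MSS}.
\item[(F3)] If $E$ is maximal among the elementary abelian normal subgroups of $K$, then $\Omega_1(C_K(E))=E$ (Alperin, see \cite[III.12.1]{Hup}).
\item[(F4)] If $\Omega_1(K)$ is central in $K$, then $\Omega_1(K/\Omega_1(K))$ is central in $K/\Omega_1(K)$ \cite{Buc}.
\item[(F5)] If $K$ has no elementary abelian normal subgroup of order $p^3$, then $K$ is metacyclic, or is a $3$-group of maximal class, or has a normal subgroup of order $p^3$ and exponent $p$ with cyclic quotient (Blackburn \cite{Bla}, see also \cite[Theorem~13.7]{Ber}).
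\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:p7}]
Let $G$ and $H$ form a counterexample of least order.
By (F1) and (F2), neither group is metacyclic, has center of index at most $p^2$, or has a direct factor $C_p$.
Among all identifications $kG=kH$ and all common gradings, choose one with $|N|$ minimal.
Proposition~\ref{prop:refine} gives:
\begin{itemize}
\item[$(*)$] no proper $G$-invariant subgroup of $N$ contains all non-integrable classes.
\end{itemize}
The situation is symmetric, so everything proved for $(G,N)$ also holds for $(H,L)$.

\emph{Step 1: $\Omega_1(N)$ is central in $N$.}
Suppose not, and put $\Omega=\Omega_1(Z(N))$.
The elements $g\in N$ with $g^p=1$ and $[g,N]\leq\Omega$ lie in the second center of $N$.
As $p$ is odd, they form a normal subgroup of $G$.
By (F3) it is larger than $\Omega$.
So we may choose such a $g\notin\Omega$ with $[g,G]\leq\Omega$.

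Put $Z=[g,N]\cong N/C_N(g)$.
Since $\langle g\rangle\times Z\leq C_N(g)$, we have $p|Z|^2\leq|N|$, so $Z$ has rank at most three.
If $p\geq5$, or $|Z|=p$, or $Z\leq Z(G)$, then Lemma~\ref{lem:g} applies to every $x\in N\setminus C_N(g)$, against $(*)$.
Rank three forces $N=G$, and then $Z\leq Z(G)$.
There remains the case where $p=3$, $|Z|=9$ and $Z\not\leq Z(G)$.
It contradicts $(*)$ by Lemma~\ref{lem:three}.

\emph{Step 2: a direct factor.}
Suppose that $N$ is nonabelian, that $|\Omega_1(N)|=p^2$, and that $N$ has two characteristic subgroups neither of which contains the other.
Suppose also that $|Q|\leq p$ or $\Omega_1(N)\leq Z(G)$.
We claim that $G$ has a normal subgroup $N\times C_p$.
In particular $|Q|\leq p$ is then impossible.

The group $G$ is not of maximal class: in such a group the center is cyclic, and the normal subgroups of index at least $p^2$ form a chain.
Nor has $G$ a normal subgroup of exponent $p$ with cyclic quotient, since $N/\Omega_1(N)$ is not cyclic.
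So by (F5), $G$ has an elementary abelian normal subgroup $E$ of order $p^3$, and $E\not\leq N$.
If $|Q|\leq p$, then $G=NE$ and $\Omega_1(N)=E\cap N$.
Thus $\Omega=\Omega_1(N)$ is central in $G$ in either case.
Choose $g\in E\Omega\setminus\Omega$ with $[g,G]\leq\Omega$.
By Lemma~\ref{lem:g} and $(*)$, the element $g$ centralizes $N$, which proves the claim.

\emph{Step 3: the case where $N/\Omega_1(N)$ is nonabelian.}
Let $K$ be a nonabelian $p$-group with $\Omega_1(K)$ central.
Then $|Z(K)|\geq p^2$, so $|K|\geq p^4$.
If $|K|=p^4$, the $p$-th power map is an isomorphism $K/Z(K)\to Z(K)$, and hence
\begin{equation}\label{eq:p4}
K\cong\langle a,b\mid a^{p^2}=b^{p^2}=1,\ [a,b]=a^p\rangle.
\end{equation}
By (F4) these remarks apply to $K=N/\Omega_1(N)$.

If $|\Omega_1(N)|=p^2$, then $|Q|\leq p$, and $N$ is metacyclic by (F5).
The cyclic group $N'$ neither contains $\Omega_1(N)$ nor lies in it, which contradicts Step~2.
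Hence $|\Omega_1(N)|=p^3$, the group $N=G$ has order $p^7$, and $G/\Omega_1(G)$ is the group \eqref{eq:p4}.
Since $G$ has no direct factor $C_p$, we have $\Omega_1(G)\leq\Phi(G)$.
Write \eqref{eq:p4} as $F/T$, with $F$ free on $a,b$.
Then $G$ is a quotient of $F/T^p[T,F]$, which has order at most $p^7$ because there are three relators.
We arrive at the configuration
\begin{itemize}
\item[(I)] $|N|=p^7$ and $G\cong F/T^p[T,F]$.
\end{itemize}

\emph{Step 4: the case where $N/\Omega_1(N)$ is abelian.}
Now $N'$ is central and elementary abelian, and we use $M$ and $V$ as in Section~\ref{sec:two}.
As $V$ is a quotient of $M/(pM+\Omega_1(M))$, the group $M$ has at least $\dim V$ cyclic factors of order at least $p^2$.
So $\dim V\leq3$, and $V\neq0$ by Proposition~\ref{prop:two}(1).

Suppose that $\dim V=2$.
Then $N\neq G$, so $|N|\leq p^6$.
By Proposition~\ref{prop:two}(3), $N$ is not $e$-admissible for any $e$.
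Hence its exponent is $p^3$ or $p^4$.
If it is $p^4$, then $M\cong\ZZ/p^4\oplus\ZZ/p^2$ and $|Q|=p$.
This contradicts Step~2, applied to $pM$ and $\Omega_2(M)$.

So the exponent is $p^3$, and a generator of $N'$ lies in $pM\setminus p^2M$.
Write it as $pa$, and take $b$ of order $p^3$.
Then $M=\langle a\rangle\oplus\langle b\rangle\oplus\langle c\rangle$ with $pc=0$.
After rescaling $b$ we see that $N\cong P$ or $N\cong P\times C_p$.
If $N\cong P$, then $\Omega_1(N)=N'\times N^{p^2}$ is central in $G$, and Step~2 applies.
In both cases $G$ has a normal subgroup isomorphic to $P\times C_p$ which contains $N$.
It has index $p$, and it is the kernel of a common grading obtained by coarsening ours.
This contradicts Proposition~\ref{prop:two}(4).

Thus $\dim V=3$ and $|N|\geq p^6$.
If $G=N$ or $|N'|=p^2$, then Lemmas~\ref{lem:breadth} and~\ref{lem:plane} contradict $(*)$.
We arrive at the configuration
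\begin{itemize}
\item[(II)] $|N|=p^6$, and $N'=Z(N)=\Phi(N)$ is elementary abelian of order $p^3$.
\end{itemize}

\emph{Step 5: conclusion.}
Since $|N|=|L|$, the pairs $(G,N)$ and $(H,L)$ are in the same configuration.
In (I) this means $G\cong H$.
In (II), regard $N$ and $L$ as group bases of $B$ with the trivial common grading.
By Lemmas~\ref{lem:breadth} and~\ref{lem:plane}, every noncentral class of $N$ is integrable for this grading.
Proposition~\ref{prop:refine} gives $\chi\omega(L)\subseteq\FF_p$ for all $\chi\in\Hom(N,\FF_p)$.
Returning to $G$ and $H$, Proposition~\ref{prop:two}(2) gives $G\cong H$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $p=2$ this is the main theorem of \cite{MS64}, so let $p$ be odd.
The ring $R$ has a residue field $F$ of characteristic $p$, and $FG\cong FH$.
In particular $|H|=|G|$.
By \cite[Corollary~B]{GLdR}, the group algebras of $G$ and $H$ are already isomorphic over some finite field of characteristic $p$.
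Hence $kG\cong kH$, and Proposition~\ref{prop:p7} applies.
\end{proof}

Proposition~\ref{prop:two}(1) can be seen as a modular counterpart of Whitcomb's argument for integral group rings of metabelian groups \cite{Whi}, with a grading in place of a relative augmentation ideal.
Component groups also govern the descent in Liu's work on coefficient fields for the MIP \cite{Liu}.
The group considered there consists of algebra automorphisms, whereas our group $\cA$ is described by the quadratic equations \eqref{eq:MC}.

The best possible uniform version of Theorem~\ref{main} would have the exponent $8$.
Indeed, the MIP holds over $\FF_2$ for the order $2^8$ \cite{MM} and fails for the order $2^9$ \cite{GLMdR}.
We do not reach this bound.
For $p=2$ the estimate in Lemma~\ref{lem:g} is vacuous, and for odd groups of order $p^8$ there are further kernels which Proposition~\ref{prop:two} does not cover.

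\begin{que}
Is every group of order dividing $p^8$ determined by its group algebra over every field of characteristic $p$?
\end{que}

\appendix
\section{A configuration for $p=3$}\label{sec:three}

We settle the case left over in Step~1 of the proof of Proposition~\ref{prop:p7}.

\begin{lem}\label{lem:three}
Let $p=3$ and $|G|\leq3^7$.
Let $g\in N$ have order $3$ and satisfy $[g,G]\leq\Omega_1(Z(N))$.
Suppose that $Z=[g,N]$ has order $9$ and is not central in $G$.
Then all non-integrable classes lie in one proper $G$-invariant subgroup of $N$.
\end{lem}

\begin{proof}
We have $N\neq G$, so $|N|$ is $3^5$ or $3^6$.
The group $C=C_N(g)$ has order at most $81$ and contains the central subgroup $\langle g\rangle\times Z$ of order $27$.
So $C$ is abelian and $[C,N]\leq\langle g\rangle Z$.
Let $x,x'$ generate $N$ modulo $C$.
For $u\in C$ write $[u,x]\in g^iZ$ and $[u,x']\in g^jZ$.
The identity $[u,x,x']=[u,x',x]$ gives $[g,x']^i=[g,x]^j$, whence $i\equiv j\equiv0$ modulo $3$.
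Therefore $[C,N]=Z$ and $N'=\langle w\rangle Z$, where $w=[x,x']$.

\emph{Case 1: $w\notin Z$.}
We have $w^3=[x^3,x']=[x,x'^3]$ and $x^3,x'^3\in C$.
If $w^3\neq1$, then $x^3$, $x'^3$ and $g$ have independent images under the commutator map $C/Z\to\Hom(N/C,Z)$.
This is impossible, as $|C:Z|\leq9$.
So $N'=\langle w\rangle\times Z$ is elementary abelian.
The ideals
\[
I_n=\sum_{2i+j\geq n}\Delta(Z)^i\Delta(N')^jA
\]
satisfy $I_mI_n\subseteq I_{m+n}$ and $I_{11}=0$.

Let $y\in N\setminus C$ and $z_y=[g,y]$.
The class $y^N$ is a union of cosets of $\langle z_y\rangle$, and it maps onto $yN'/Z$ with fibers of equal size.
Its class sum is therefore $(z_y-1)^2v$, where $v$ is a scalar multiple of $y(w-1)^2$ modulo $\Delta(Z)B$.
Thus $v\in I_2$, and the class sum lies in $I_6$.

Let $X\subseteq N\setminus C$ be a class of $G$, and normalize $c\in Z^1(G,\FF_3X)$ by $c(g)=0$, as in the proof of Lemma~\ref{lem:g}.
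For $\zeta\in Z$ the element $c(\zeta)$ is fixed by $N$, so it lies in $I_6$.
By \eqref{eq:slope}, the element $(g-1)\cdot c(\gamma)$ is also fixed by $N$.
Hence the part of $c(\gamma)$ supported on $y^N$ lies in $\FF_3(z_y-1)v+(z_y-1)^2B\subseteq I_4$.
It follows that $D_c(A)\subseteq I_4$ and $D_c(I_n)\subseteq I_{n+3}$.
So $D_c^2(A)\subseteq I_7$, and \eqref{eq:exp} holds.
Thus all non-integrable classes lie in $C$.

\emph{Case 2: $N'=Z$.}
Now $N$ has class two, and $V=N/Z(N)$ has dimension three or four.
We first show that the elements $y$ with $|[y,N]|\leq3$ generate a proper subgroup of $N$.
In dimension three this is Lemma~\ref{lem:plane}.

In dimension four, the nonzero linear forms on $Z$ give four alternating forms on $V$, up to scalars.
Each such $y$ lies in the radical of one of them.
The group $G$ permutes three of the forms transitively.
If these three were degenerate, the Pfaffian, which is a binary quadratic form, would vanish on the whole pencil.
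The pencil would then be of the form $e_1\wedge\langle e_2,e_3\rangle$ and would have a nonzero common radical, contrary to the definition of $V$.
So at most one of the four forms is degenerate, as required.

It remains to show that $y^G$ is integrable when $[y,N]=Z$.
If $|Q|=3$, this is Lemma~\ref{lem:breadth}.
Otherwise $|N|=3^5$ and $Z(N)=Z$.
Then $V=\langle gZ\rangle\oplus V_0$ as a $G$-module, where $V_0$ is the plane given by Lemma~\ref{lem:plane}, and $V_0\cong N/C\cong Z$.
If $C_G(y)$ centralizes $Z$, Lemma~\ref{lem:breadth}(2) applies.
If not, the component of $yZ$ in $V_0$ is fixed by a nontrivial transvection induced by $G$, so it lies on the line fixed by $G$.
Then $y^G=yZ=y^N$, and Lemma~\ref{lem:breadth}(1) applies.
\end{proof}

\end{document}
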